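# Degree criteria for circle packing type: many centres and the sharp logarithmic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen both main theorems of B.-G. Oh on the circle packing type of a triangulation of the plane. We prove a criterion for parabolicity and recurrence that uses an arbitrary set of centres; Oh's criterion is the case of one centre. It shows that every nondecreasing sequence of nonnegative integers is the degree excess sequence of a parabolic triangulation with all degrees at least 6, which answers a question of Oh. For hyperbolicity, Oh requires connected sets of size $n$ to have degree excess growing faster than $\sqrt n$. We show that $c\log n$ suffices and that this is optimal. For bounded degrees, the optimal order is $\log\log n$.

## 1. Introduction

Let $G=(V,E)$ be a *disk triangulation graph*, that is, the graph of a locally finite simplicial triangulation of the plane. Degrees need not be bounded. He and Schramm [5, 6] showed that $G$ is the contact graph of a locally finite circle packing of exactly one of the plane and the unit disk. Accordingly, $G$ is called *CP parabolic* or *CP hyperbolic*. They also showed that if the simple random walk on $G$ is recurrent, then $G$ is CP parabolic.

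Fix a root $o$. Write $B_n(x)$ and $S_n(x)$ for balls and spheres in the graph metric $d$. An *animal* is a finite connected set of vertices containing $o$. Put
$$w(v)=\deg v-6,\qquad w^+(v)=\max\{w(v),0\}.$$
Functions on vertices are extended to finite sets by summation. Define
$$k_n=w(B_n(o)),\qquad a_n(x)=\sum_{j=0}^{n-1}\bigl(6+w(B_j(x))\bigr),\qquad a_n=a_n(o).$$

### 1.1. Known results

He and Schramm [6] proved that $G$ is recurrent if $w>0$ at only finitely many vertices. They also proved that $G$ is CP hyperbolic if $w(A)\ge c|A|$ for some $c>0$ and all large animals $A$. They asked for the gap between these statements to be narrowed. Repp [9] proved parabolicity when the degrees and the sequence $k_n$ are bounded. To my knowledge, the best results of these two kinds are the two main theorems of Oh [8].

**Theorem A** ([8, Theorem 1.5]). *If $\sum 1/a_n=\infty$, then $G$ is CP parabolic. If $\sum 1/(a_n+a_{n+1})=\infty$, then $G$ is recurrent.*

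**Theorem B** ([8, Theorem 1.10]). *Let $g:\mathbb N\to(0,\infty)$ be nondecreasing, with $\sum g(n)^{-2}<\infty$. Suppose that, for some $c>0$ and some animal $A_0$,*
$$w(A)\ge c\,g(|A|)\quad\text{for all animals }A\supset A_0. \tag{1}$$
*Then $G$ is CP hyperbolic and transient.*

Theorem A rests on the following inequality, valid in every disk triangulation graph, which we also use [8, (4.5) and Remark 4.2]:
$$|S_n(x)|\le a_n(x)\qquad(n\ge1). \tag{2}$$

Theorem A cannot be improved using only the sequence $k_n$ [8, Theorem 1.7]. Oh asked whether its converse holds when all degrees are at least 6, and in particular whether $k_n=n$ then forces hyperbolicity [8, end of Section 8].

Other criteria use different hypotheses: uniformly distributed negative curvature [8, Section 6], unimodularity [1], or the existence of a suitable hyperbolic circle packing metric [3].

### 1.2. Parabolicity

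Our first theorem takes account of where the excess lies. Choose any set $X\subset V$ of *centres*, with $o\in X$. Put $\delta(v)=d(v,X)$. For $x\in X$, define its Voronoi cell and a local version of $a_n$ by
$$C_x=\{v:d(x,v)=\delta(v)\},\qquad a_n^+(x)=\sum_{j=0}^{n-1}\bigl(6+w^+(C_x\cap B_j(x))\bigr).$$
Suppose that numbers $\alpha_n\ge1$ and $\lambda_x>0$ satisfy
$$\min\{a_n(x),a_n^+(x)\}\le\lambda_x\alpha_n\qquad(x\in X,\ n\ge1), \tag{3}$$
and set $\alpha_0=\alpha_1$. Let $\tau(v)$ and $\tau'(v)$ be the infimal costs of a path from $o$ to $v$ under the following rules.

- For $\tau$, a step leaving $u$ costs $\lambda_u$ if $u\in X$, and $1/\alpha_{\delta(u)}$ otherwise.
- For $\tau'$, an edge $uv$ costs $1/(\alpha_n+\alpha_{n+1})$, where $n=\min\{\delta(u),\delta(v)\}$.

Finally, put
$$\Lambda(t)=\sum_{x\in X,\ \tau(x)\le t}\lambda_x,\qquad \Lambda'(t)=\sum_{x\in X,\ \tau'(x)\le t}\lambda_x .$$

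**Theorem 1.**

(a) *If $\sum 1/\alpha_n=\infty$ and $\int_0^\infty dt/\Lambda(t)=\infty$, then $G$ is CP parabolic.*

(b) *If $\sum 1/(\alpha_n+\alpha_{n+1})=\infty$ and $\int_0^\infty dt/\Lambda'(t)=\infty$, then $G$ is recurrent.*

The choice $X=\{o\}$, $\alpha_n=a_n$, $\lambda_o=1$ gives $\Lambda=\Lambda'=1$ and is exactly Theorem A.

Another choice is always available:
$$X=\{o\}\cup\{v:\deg v\ge7\},\qquad \alpha_n=n\ \ (n\ge 1),\qquad \lambda_x=6+w^+(x). \tag{4}$$
A cell contains no centre other than its own, so here $a_n^+(x)=\lambda_x n$. With $K(t)=w^+(\{\tau\le t\})$ we have $\Lambda\le6+7K$, and similarly for $\tau'$. This gives the following.

**Corollary 2.** *With the choice (4), $G$ is CP parabolic if $\int_0^\infty dt/(1+K(t))=\infty$, for instance if $K(t)=O(t\log t)$. The same condition with $\tau'$ in place of $\tau$ implies recurrence.*

Theorem A allows $k_n$ to grow roughly like $\log n$. Corollary 2 applies to graphs in which $k_n$ grows arbitrarily fast.

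**Theorem 3.** *For every integer sequence $0\le k_0\le k_1\le\cdots$, there is a CP parabolic disk triangulation graph with all degrees at least 6 and $w(B_n(o))=k_n$ for all $n$. It satisfies the first hypothesis of Corollary 2. If $k_{n+1}-k_n$ is bounded, it also satisfies the second and is recurrent.*

So Oh's question has a negative answer. For $k_n=n$, the numbers $a_n(x)$ grow quadratically for every $x$, and Theorem A applies at no root. Thus both parts of Theorem 1 are strictly stronger than the corresponding parts of Theorem A.

### 1.3. Hyperbolicity

The condition on $g$ in Theorem B forces $g(n)/\sqrt n\to\infty$. We determine exactly which functions $g$ can be used. The limits below are taken over animals.

**Theorem 4.**

(a) *If $\displaystyle\liminf_{|A|\to\infty}\frac{w(A)}{\log|A|}>0$, then $G$ is CP hyperbolic and transient.*

(b) *Let $g:\mathbb N\to(0,\infty)$ be nondecreasing, with $\liminf g(n)/\log n=0$. Then some recurrent disk triangulation graph satisfies $w(A)\ge g(|A|)$ for every animal $A$.*

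Applying (1) to $A\cup A_0$ gives $w(A)\ge c\,g(|A|)-O(1)$ for all animals. Hence, for nondecreasing $g$, **condition (1) forces CP hyperbolicity if and only if $\liminf g(n)/\log n>0$.**

**Theorem 5.** *Let $\Delta\ge7$ be an integer.*

(a) *If all degrees are at most $\Delta$ and*
$$\liminf_{|A|\to\infty}\frac{w(A)}{\log\log|A|}>\frac{\Delta-6}{\log\frac{\Delta-2}{4}},$$
*then $G$ is CP hyperbolic and transient.*

(b) *There is a recurrent disk triangulation graph, with all degrees in $\{6,\Delta\}$, for which this lower limit is at least $(\Delta-6)/\log(\Delta-4)$.*

The ratio of the two constants tends to 1 as $\Delta\to\infty$. We do not determine the best constant for fixed $\Delta$. Vertices of degree less than 6 are allowed in Theorems 4(a) and 5(a).

## 2. Proof of Theorem 1

If $v\in C_x$ and $u$ lies on a geodesic from $x$ to $v$, then $\delta(u)\ge\delta(v)-d(u,v)=d(x,u)$. So every such geodesic lies in $C_x$.

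**Lemma 6.** *For $x\in X$ and $n\ge1$, we have $|C_x\cap S_n(x)|\le a_n^+(x)$.*

*Proof.* At an interior vertex of a geodesic $v_0,\dots,v_n$, call the numbers of incident faces on the two sides the *left angle* and the *right angle*. Their sum is the degree. Each is at least 2, since an angle 1 gives a shortcut.

As is familiar from small cancellation theory, the right angles cannot contain a block $2,3,\dots,3,2$, with zero or more 3's. Indeed, suppose such a block occurs at $v_i,\dots,v_m$. Let $u_l$ be the third vertex of the face to the right of $v_lv_{l+1}$. Then $v_{i-1},u_i,\dots,u_{m-1},v_{m+1}$ is a shorter walk from $v_{i-1}$ to $v_{m+1}$.

Draw $G$ with straight edges, using its circle packing, in a plane with coordinates $(\xi,\eta)$. For each $v\in C_x$, choose a geodesic from $x$ to $v$ that minimizes $\int\xi\,d\eta$. An initial segment of a minimizer is a minimizer, and it can be replaced by any other minimizer with the same endpoint. By induction on distance, we can therefore choose these geodesics to form a spanning tree of $C_x$ rooted at $x$.

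All left angles of these geodesics are at least 3. Otherwise we could move a geodesic across the two faces on its left at some vertex. This preserves its length and, by Green's formula, decreases the integral.

Call a vertex $v\ne x$ of the tree *blocked* if the list of right angles along its tree path ends with a 2 followed by zero or more 3's. Otherwise call it *free*. A child of $v$ is determined by the right angle $b$ at $v$, and $2\le b\le\deg v-3$. There are three cases.

- The value $b=2$ is possible only if $v$ is free, and it gives a blocked child.
- The value $b=3$ gives a child of the same kind as $v$.
- There are at most $w^+(v)$ values $b\ge4$.

Let $N_n$ and $F_n$ be the numbers of all vertices and of free vertices at level $n$. Put $W_n=w^+(C_x\cap S_n(x))$. Then $F_1=N_1\le6+W_0$, and for $n\ge1$,
$$F_{n+1}\le F_n+W_n,\qquad N_{n+1}\le N_n+F_n+W_n .$$
Hence $N_{n+1}-N_n\le6+W_0+\dots+W_n$. Summing proves the lemma. ∎

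Lemma 6, (2) and (3) give
$$|C_x\cap S_n(x)|\le\lambda_x\alpha_n\qquad(x\in X,\ n\ge0). \tag{5}$$
The case $n=0$ holds because (3) gives $\lambda_x\alpha_1\ge3$.

The next lemma is a form of the classical length–area argument.

**Lemma 7.** *Let $\Lambda:[0,\infty)\to(0,\infty)$ be nondecreasing. Let $t_i,p_i\ge0$ satisfy $\sum_{t_i\le t}p_i\le6t\Lambda(4t)$ for all $t\ge1$. For $T>0$, put*
$$\varphi(s)=\frac{\mathbf 1_{[0,T]}(s)}{\Lambda(8s)},\qquad \Phi=\int_0^\infty\varphi .$$
*Then $\sum_i p_i\varphi(t_i)^2\le C+24\Phi$, with $C$ independent of $T$.*

*Proof.* The function $\varphi$ is nonincreasing. The terms with $t_i\le1$ contribute at most $6\Lambda(4)/\Lambda(0)^2$. For $m\ge0$, the terms with $2^m<t_i\le2^{m+1}$ contribute at most
$$6\cdot2^{m+1}\Lambda(2^{m+3})\varphi(2^m)^2=12\cdot2^m\varphi(2^m)\le24\int_{2^{m-1}}^{2^m}\varphi .$$
Now sum over $m$. ∎

**Proof of Theorem 1(a).** For $\mu:V\to[0,\infty)$, let $L(\mu)$ be the infimum of $\sum_{v\in\gamma}\mu(v)$ over infinite self-avoiding paths $\gamma$ from $o$. By the vertex extremal length criterion [6], $G$ is CP parabolic if and only if $L(\mu)^2/\sum_v\mu(v)^2$ is unbounded over nonzero square-summable $\mu$.

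The hypothesis implies that $\Lambda$ is finite everywhere. Let $\rho(v)$ be the cost of a step leaving $v$, and put $H_n=\sum_{i=1}^n1/\alpha_i$.

Suppose that $t\ge1$, $\tau(v)\le t$, $v\in C_x$, and $\delta(v)=n\ge1$. A path from $o$ to $v$ takes a step from each of the levels $\delta=1,\dots,n-1$. Since $\alpha_n\ge1$, it follows that $H_n\le t+1$. Following a geodesic from $v$ to $x$ gives $\tau(x)\le t+H_n\le4t$. By (5),
$$\sum_{v\notin X,\ \tau(v)\le t}\rho(v)^2\le\Lambda(4t)\sum_{n\ge1:\,H_n\le t+1}\frac1{\alpha_n}\le2t\Lambda(4t). \tag{6}$$
Since $H_n\to\infty$, the same observations and (5) show that $\{\tau\le t\}$ is finite.

Take $\varphi$ and $\Phi$ as in Lemma 7, and define
$$f(v)=\int_{\tau(v)}^\infty\varphi,\qquad \mu(v)=\int_{\tau(v)}^{\tau(v)+\rho(v)}\varphi .$$
The function $f$ has finite support, and $f(o)=\Phi$. For neighbours $u,v$ we have $\tau(v)\le\tau(u)+\rho(u)$, so $f(u)-f(v)\le\mu(u)$. Thus $L(\mu)\ge\Phi$.

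Since $\mu(v)\le\rho(v)\varphi(\tau(v))$, inequality (6) and Lemma 7 give $\sum_{v\notin X}\mu(v)^2\le C+24\Phi$. For the centres, Cauchy–Schwarz gives
$$\sum_{x\in X}\mu(x)^2\le\sum_{x\in X}\lambda_x\int_{\tau(x)}^\infty\varphi^2=\int_0^\infty\Lambda(s)\varphi(s)^2\,ds\le\Phi .$$
Therefore $L(\mu)^2/\sum\mu^2\ge\Phi^2/(C+25\Phi)$, which tends to infinity as $T\to\infty$. ∎

**Proof of Theorem 1(b).** Again $\Lambda'$ is finite everywhere. Put $\ell_n=1/(\alpha_n+\alpha_{n+1})\le1/2$ and $H'_n=\sum_{i=0}^{n-1}\ell_i$. If $v\in C_x$ and $\delta(v)=n$, then, as above,
$$H'_n\le\tau'(v),\qquad \tau'(x)\le\tau'(v)+H'_n\le2\tau'(v).$$
By (5), the set $\{\tau'\le2t\}$ has at most $\alpha_n\Lambda'(4t)$ vertices with $\delta=n$. It is finite because $H'_n\to\infty$.

For an edge $e$, let $t(e)$ and $n(e)$ be the minima of $\tau'$ and of $\delta$ over its endpoints. Fix $t\ge1$. An edge with $t(e)\le t$ and $n(e)=n$ has both endpoints in $\{\tau'\le2t\}\cap\{\delta\in\{n,n+1\}\}$. A simple planar graph has at most three times as many edges as vertices, so there are at most $3\Lambda'(4t)/\ell_n$ such edges. There are none unless $H'_n\le t$. Hence
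$$\sum_{t(e)\le t}\ell_{n(e)}^2\le3\Lambda'(4t)\sum_{n:\,H'_n\le t}\ell_n\le6t\Lambda'(4t).$$

Apply Lemma 7 to $\Lambda'$, and put $f(v)=\int_{\tau'(v)}^\infty\varphi$. This function has finite support, $f(o)=\Phi$, and it changes by at most $\ell_{n(e)}\varphi(t(e))$ along $e$. So $f/\Phi$ has Dirichlet energy at most $(C+24\Phi)/\Phi^2$, which tends to 0 as $T\to\infty$. By Dirichlet's principle [7, Chapter 2], $G$ is recurrent. ∎

## 3. Proof of Theorem 3

**Construction.** Let $\omega=e^{i\pi/3}$. Start with the triangular lattice $\mathbb Z+\mathbb Z\omega$. Write $x_n$ for the vertex $n\ge0$, and let $o=x_0$. A *wedge* is a copy of the triangulated sector $\{a+b\omega:a,b\ge0\}$.

Put $k_{-1}=0$, and assign to $x_n$ the wedges numbered $i$ with $k_{n-1}<i\le k_n$. Slit the lattice along the ray $x_n+\mathbb R_+\omega$, and insert the odd-numbered wedges of $x_n$ into the slit, side by side, with their apexes at $x_n$. Insert its even-numbered wedges in the same way along $x_n+\mathbb R_+\bar\omega$. No slit is made where there is nothing to insert.

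The result is a disk triangulation graph with $w(x_n)=k_n-k_{n-1}$ and all other degrees equal to 6. Collapse each wedge onto its slit by sending $a+b\omega$ to the point at distance $a+b$ from the apex. This maps the graph to the lattice without increasing distances. Thus $d(o,x_n)=n$, and $w(B_n(o))=k_n$.

Use the choice (4). We claim that
$$\tau(x_N)\ge\tfrac15\lfloor k_{N-1}/2\rfloor . \tag{7}$$

**Barriers.** Let $\gamma$ be a path from $o$ to $x_N$, and let $1\le i\le\lfloor k_{N-1}/2\rfloor$. Wedges $2i-1$ and $2i$ have apexes $x_p$ and $x_q$, with $p\le q<N$. The *$i$-th barrier* consists of these two wedges and, if $p<q$, the equilateral lattice triangle below the segment $[x_p,x_q]$. No slit meets the interior of this triangle, since no wedge is attached strictly between $x_p$ and $x_q$.

Call these two or three sets the *pieces* of the barrier. They meet only at $x_p$ and $x_q$. The pieces of all the barriers are unions of faces and have disjoint interiors, so each edge lies in at most two pieces.

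The complement of the barrier has two components. Their closures $P^-\ni o$ and $P^+\ni x_N$ meet only in $\{x_p,x_q\}$. Each wedge has one side in $P^-$ and the other in $P^+$. The triangle has its horizontal side in $P^+$ and its other two sides in $P^-$.

Suppose that $\gamma$ avoids $x_p$ and $x_q$. A minimal subpath from $P^-$ to $P^+$ then lies in a single piece. It joins two sides of that piece which meet at an angle of $60^\circ$ at a point of $X$. If it starts at distance $s\ge1$ from this point along the first side, it has at least $s$ steps, because a step changes each lattice coordinate by at most 1. Each of its first $s$ steps leaves a vertex with $\delta<2s$, and so costs at least $1/(2s)$. The subpath therefore costs at least $1/2$.

Since each edge lies in at most two pieces, there are at most $4\operatorname{cost}(\gamma)$ indices $i$ for which $\gamma$ avoids both apexes. On the other hand, an apex $x_n$ belongs to at most $w(x_n)$ pairs of wedges, and a step leaving it costs $6+w(x_n)$. So there are at most $\operatorname{cost}(\gamma)$ remaining indices. This proves (7).

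**Conclusion.** If $k_n$ is bounded, so is $K$, and Corollary 2 applies. Otherwise choose $N_0$ with $k_{N_0}\ge1$. By (7), $K(t)\le k_N$ whenever $t<(k_N-1)/10$. Hence
$$\int_0^\infty\frac{dt}{1+K(t)}\ge\frac1{10}\sum_{N>N_0}\frac{k_N-k_{N-1}}{1+k_N}.$$
This series diverges, because its tail beyond any index $m$ is at least $\lim_{N\to\infty}(k_N-k_m)/(1+k_N)=1$. Again Corollary 2 applies.

If $k_{n+1}-k_n$ is bounded, then so are the degrees. Comparing the costs of single steps gives $\tau'\ge c\tau$ for some $c>0$, so the recurrence hypothesis holds as well. ∎

## 4. Proof of Theorems 4(a) and 5(a)

Both results follow from the next proposition.

**Proposition 8.** *Let $G$ be CP parabolic. Suppose that $w(A)\ge g(|A|)$ for all animals, where $g:\mathbb N\to\mathbb R$ is nondecreasing and unbounded. Then there are an infinite self-avoiding path $v_0,v_1,\dots$, numbers $0\le\sigma_i\le w^+(v_i)$, and a constant $C$ such that*
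$$T_n:=\sum_{i=1}^n\sigma_i\ge g(n)-C\qquad(n\ge1), \tag{8}$$
*and the products $M_n=\prod_{i=1}^n(1+\sigma_i/4)$ satisfy*
$$\sum_{m\ge0}\frac1{M_{2^m}}=\infty . \tag{9}$$

We construct a flow from large circles to small ones, remove its sinks, and choose a path by following it at random.

### 4.1. A flow from the angles of the packing

Fix a locally finite packing of the plane with contact graph $G$ and radii $r_v$. We compare its angles with equilateral angles. Expressing angle differences through conductances or flows is a known device; see He [4] and Chen–Luo–Xu [2]. The version below runs only towards smaller circles and has bounded inflow, whatever the degrees.

For a face $f$ and a vertex $v$ of $f$, let $\psi_v^f$ be the angle at $v$ in the triangle of centres. Put $\beta_v^f=3\psi_v^f/\pi-1\in(-1,2)$. Then
$$\sum_{v\in f}\beta_v^f=0,\qquad \sum_{f\ni v}\beta_v^f=-w(v).$$
Within each face, send flow from the vertices with negative $\beta$ to those with positive $\beta$, so that each vertex sends or receives $|\beta_v^f|$. Regard each positive transfer as a separate directed *arc* $e$, carrying flow $j_e>0$. Let $\operatorname{in}(v)$ and $\operatorname{out}(v)$ be the total inflow and outflow at $v$.

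**Lemma 9.**

(i) *$\operatorname{out}(v)-\operatorname{in}(v)=w(v)$.*

(ii) *At most 10 arcs enter $v$, and $\operatorname{in}(v)\le4$.*

(iii) *If $e$ goes from $u$ to $v$, then $j_e\le\log(r_u/r_v)$. In particular, $r_v<r_u$.*

*Proof.* Part (i) is the second identity above.

For (ii), suppose that $q$ of the angles at $v$ exceed $\pi/3$. The angles at $v$ sum to $2\pi$, so $q\le5$ and $\operatorname{in}(v)\le\min\{2q,6-q\}\le4$. Each of these $q$ faces contributes at most two incoming arcs.

For (iii), let $\varrho$ be the inradius of the triangle in which $e$ arises. The tangent segments from the centre of circle $v$ to the incircle have length $r_v$, so $\psi_v^f=2\arctan(\varrho/r_v)$. The function $s\mapsto2\arctan e^s$ is increasing and 1-Lipschitz. Since $\beta_u^f<0<\beta_v^f$, we obtain
$$j_e\le\beta_v^f-\beta_u^f=\frac3\pi\,(\psi_v^f-\psi_u^f)\le\log(r_u/r_v).\qquad∎$$

### 4.2. Removing the sinks

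Vertices of degree less than 6 absorb flow. We discard the absorbed part while keeping the hypothesis on animals. *Divergence* means outflow minus inflow.

**Lemma 10.** *There is a flow $0\le\theta_e\le j_e$ whose divergence $\sigma$ satisfies $0\le\sigma\le w^+$, and $\sigma(A)\ge g(|A|)$ for every animal $A$.*

*Proof.* Write $e^+$ for the head of an arc $e$. Fix a finite set $\Omega\subset V$. Put $p(v)=1$ outside $\Omega$. For $v\in\Omega$, in order of increasing radius, define
$$O(v)=\sum_{e\text{ leaving }v}j_e\,p(e^+),\qquad p(v)=\min\Bigl\{1,\frac{O(v)}{\operatorname{in}(v)}\Bigr\},$$
with $p(v)=1$ if $\operatorname{in}(v)=0$. This is well defined by Lemma 9(iii).

Set $\theta_e=j_e\,p(e^+)$. Its divergence at $v\in\Omega$ is
$$\sigma(v)=O(v)-p(v)\operatorname{in}(v)=\bigl(O(v)-\operatorname{in}(v)\bigr)^+\in[0,w^+(v)].$$
In particular, $\sigma(v)=0$ whenever $p(v)<1$.

Let $A\subset\Omega$ be an animal. Let $U$ be the connected component of $A\cup\{p<1\}$ that contains $A$. Then $U\subset\Omega$ is an animal, and $\sigma(U)=\sigma(A)$. Every arc leaving $U$ ends at a vertex with $p=1$, so $\theta=j$ on these arcs. On arcs entering $U$ we have $\theta\le j$. Therefore
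$$\sigma(A)=\sigma(U)\ge w(U)\ge g(|U|)\ge g(|A|).$$

Now let $\Omega$ increase to $V$, along a subsequence for which $p$ converges pointwise. Each required inequality involves finitely many values of $p$, so it passes to the limit. ∎

### 4.3. Choosing a path

Let $I(v)$ and $O(v)$ be the inflow and outflow of $\theta$. Thus $O=I+\sigma$ and $I\le4$. Since $g$ is unbounded, some vertex $v_0$ has $\sigma(v_0)>0$. Place the centre of its circle at the origin.

As in the method of random paths [7, Chapters 2–3], start at $v_0$ and leave each vertex $v$ along an outgoing arc $e$ with probability $\theta_e/O(v)$. The path never stops, because $O\ge I$. Its radii strictly decrease, so it is self-avoiding. Write $v_0,v_1,\dots$ for its vertices and $e_n$ for the arc from $v_{n-1}$ to $v_n$. Put $r_n=r_{v_n}$, $\sigma_n=\sigma(v_n)$ and $M_0=1$.

Inequality (8) holds for every such path. Indeed, fix a path $P$ in $G$ from $o$ to $v_0$, apply Lemma 10 to $P\cup\{v_1,\dots,v_n\}$, and take $C=\sigma(P)$.

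We claim that, for each arc $e$,
$$\sum_{n\ge1}\mathbb E\bigl[M_{n-1}\mathbf 1_{\{e_n=e\}}\bigr]\le\frac{\theta_e}{O(v_0)} . \tag{10}$$
For $i\ge1$ we have $1+\sigma_i/4\le O(v_i)/I(v_i)$. So, for any possible initial segment $e_1,\dots,e_n=e$, its probability multiplied by $M_{n-1}$ is at most
$$\prod_{i=1}^n\frac{\theta_{e_i}}{O(v_{i-1})}\ \prod_{i=1}^{n-1}\frac{O(v_i)}{I(v_i)}=\frac{\theta_e}{O(v_0)}\prod_{i=1}^{n-1}\frac{\theta_{e_i}}{I(v_i)} .$$
Consider the backward chain that starts at the tail of $e$, chooses incoming arcs in proportion to $\theta$, and stops where $I=0$. The last product is the probability that this chain retraces the given segment to $v_0$. The chain visits $v_0$ at most once, so different segments give disjoint events. Summing proves (10).

For a positive integer $R$, let
$$Z_R=\sum_n M_{n-1}\frac{r_n^2}{\theta_{e_n}},$$
where the sum is over those $n\ge1$ for which the disk of $v_n$ lies in $\{|z|\le R\}$. The packed disks lying there satisfy $\sum r_v^2\le R^2$. By (10) and Lemma 9(ii), $\mathbb E Z_R\le10R^2/O(v_0)$. By Fatou's lemma, we can fix a path for which
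$$Q:=\liminf_{R\to\infty}Z_R/R^2<\infty . \tag{11}$$

### 4.4. This path satisfies (9)

For $m\ge0$, put $b_m=2^mr_{2^m}$ and $s_m=b_0+\dots+b_m$. Since the radii decrease, $s_{m+1}\le3s_m$, and the disks of $v_0,\dots,v_{2^m}$ lie in $\{|z|\le r_0+2s_m\}$. The packing is locally finite in the plane, so $s_m\to\infty$.

For $m\ge1$, put
$$E_m=\sum_{2^{m-1}<n\le2^m}\frac{r_n^2}{\theta_{e_n}} .$$
If $r_{2^m}<r_{2^{m-1}}/4$, then $b_m\le b_{m-1}/2$. Otherwise, by Lemma 9(iii), the $2^{m-1}$ numbers $\theta_{e_n}$ in this block have sum at most $\log4<2$. By Cauchy–Schwarz, their reciprocals have sum at least $4^{m-1}/2$, and so $E_m\ge b_m^2/8$. In both cases,
$$b_m\le\tfrac12b_{m-1}+3\sqrt{E_m}. \tag{12}$$

Suppose that (9) fails. Then $\varepsilon_l:=\sum_{m\ge l}1/M_{2^m}$ tends to 0. Fix $l$. For large $R$, let $q>l$ be the largest index with $r_0+2s_q\le R$. Then $R<r_0+6s_q$. Since $M_n$ is nondecreasing, we also have
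$$\sum_{m=1}^qM_{2^{m-1}}E_m\le Z_R .$$
Summing (12) over $l<m\le q$ and applying Cauchy–Schwarz gives
$$s_q\le2s_l+6\sum_{m=l+1}^q\sqrt{E_m}\le2s_l+6\sqrt{\varepsilon_lZ_R}.$$
Thus $R<r_0+12s_l+36\sqrt{\varepsilon_lZ_R}$. Dividing by $R$ and using (11), we get $1\le36\sqrt{\varepsilon_lQ}$. This is false for large $l$, and Proposition 8 is proved. ∎

### 4.5. Conclusion

Recurrent graphs are CP parabolic, so in both theorems it suffices to rule out CP parabolicity.

**Proof of Theorem 4(a).** There are finitely many animals of each size. Hence $w(A)\ge c\log|A|-C$ for all animals, for some $c>0$ and some $C$.

Suppose that $G$ is CP parabolic, and apply Proposition 8. By (8), $1+\log_2n\le C'(1+T_n)$ for some constant $C'$. Also $M_n\ge1+T_n/4\to\infty$. Put $y_n=1/M_n-1/M_{n+1}\ge0$, so that $1/M_i=\sum_{n\ge i}y_n$. Exchanging the order of summation twice gives
$$\sum_{m\ge0}\frac1{M_{2^m}}\le\sum_{n\ge1}(1+\log_2n)\,y_n\le C'\sum_{n\ge1}(1+T_n)\,y_n\le C'\Bigl(1+\sum_{i\ge1}\frac{\sigma_i}{M_i}\Bigr).$$
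But $\sigma_i/M_i=4(1/M_{i-1}-1/M_i)$, so the right side is at most $5C'$. This contradicts (9). ∎

**Proof of Theorem 5(a).** Put $c_\Delta=(\Delta-6)/\log\frac{\Delta-2}4$. For some $c>c_\Delta$ and some $C$, all animals satisfy $w(A)\ge c\log\log(|A|+2)-C$.

Suppose that $G$ is CP parabolic, and apply Proposition 8. By concavity, $\log(1+s/4)\ge s/c_\Delta$ for $0\le s\le\Delta-6$. Hence $\log M_n\ge T_n/c_\Delta$. By (8), $M_{2^m}\ge c'm^{c/c_\Delta}$ for some $c'>0$. This contradicts (9). ∎

## 5. Sharpness

We use layered triangulations, as studied by Siders [10] and Oh [8]. Given integers $d_0,d_1,\ldots\ge0$, we build a graph in which every vertex of $S_n=S_n(o)$ has degree $6+d_n$. Write $B_n=B_n(o)$.

Join $o$ to a cycle $S_1$ of length $6+d_0$. Suppose that $B_n$ is a triangulated disk bounded by the cycle $S_n$, and that each vertex of $S_n$ has one or two neighbours in $S_{n-1}$. Attach a triangle with a new apex to each edge of $S_n$. Each $v\in S_n$ now has degree 5 or 6. Close the gap between the two new triangles at $v$ by a fan, adding enough new vertices to make $\deg v=6+d_n$. The new vertices form the cycle $S_{n+1}$, and the construction continues.

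Put $L_n=|S_n|$ for $n\ge1$, and $L_0=0$. Exactly $L_n+L_{n+1}$ edges join $S_n$ to $S_{n+1}$. Summing degrees over $S_n$ gives
$$L_{n+1}=(2+d_n)L_n-L_{n-1}\qquad(n\ge1). \tag{13}$$
In particular, $L_n$ is increasing. By the Nash-Williams criterion [7, Section 2.5], the graph is recurrent if $\sum1/(L_n+L_{n+1})=\infty$.

Suppose that $d_j=0$ for $n<j<n+h$. Then $L_j$ is affine in $j$ on $[n,n+h]$, so $L_{n+l}\le lL_{n+1}$ for $1\le l\le h$. Consequently,
$$\sum_{j=n}^{n+h-1}\frac1{L_j+L_{j+1}}\ge\frac{\log h}{2L_{n+1}},\qquad |B_{n+h}|\le|B_n|+h^2L_{n+1}. \tag{14}$$

**Proof of Theorem 4(b).** Replacing $g$ by $\lceil g\rceil$, we may assume that it takes positive integer values. We choose the $d_j$ in consecutive blocks.

Suppose that $d_j$ has been chosen for $j<n$, which determines $B_n$. For an integer $N$ to be chosen, put
$$h=\lfloor N^{1/3}\rfloor,\qquad d_n=g(N),\qquad d_j=0\quad(n<j<n+h).$$
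Then $L_{n+1}\le Cg(N)$, with $C$ independent of $N$. Since $\liminf g(N)/\log N=0$, we can choose $N$ so that the sum in (14) is at least 1 and $|B_{n+h}|\le N$. Continue from $n+h$.

Each block contributes at least 1 to the Nash-Williams series, so the graph is recurrent. Let $A$ be an animal whose greatest distance from $o$ lies in the block $[n,n+h)$. Then $A$ meets $S_n$ and $|A|\le N$. Since $w\ge0$, we get $w(A)\ge g(N)\ge g(|A|)$. ∎

**Proof of Theorem 5(b).** Put $D=\Delta-4$, and define
$$m_1=0,\qquad n_i=(i+1)(m_i+1),\qquad m_{i+1}=n_i+\lceil\exp(D^{n_i})\rceil .$$
Let $d_j=\Delta-6$ if $m_i\le j\le n_i$ for some $i$, and $d_j=0$ otherwise.

By (13), $L_{n+1}\le DL_n$ for $n\ge1$, so $L_{n+1}\le\Delta D^n$. Apply (14) with $n=n_i$ and $h=m_{i+1}-n_i$. Each such block contributes at least $1/(2\Delta)$ to the Nash-Williams series, so the graph is recurrent. We also obtain $\log|B_{m_{i+1}}|=O(D^{n_i})$.

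Let $A$ be an animal whose greatest distance $n$ from $o$ lies in $[n_i,n_{i+1})$. Put $l=(n-m_{i+1})^+$. Then $|A|\le(l+1)D^l|B_{m_{i+1}}|$, and therefore
$$\log\log|A|\le(n_i+l)\log D+O(1).$$
Since $A$ meets every sphere of radius at most $n$,
$$w(A)\ge(\Delta-6)(n_i-m_i+l).$$
As $|A|\to\infty$, we have $i\to\infty$ and $m_i/n_i\to0$. Hence $\liminf w(A)/\log\log|A|\ge(\Delta-6)/\log D$. ∎
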